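\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\disi}{\operatorname{dis}_{\mathrm{int}}}
\newcommand{\dise}{\operatorname{dis}_{\mathrm{ext}}}
\newcommand{\cc}{\operatorname{curl}^2}
\newcommand{\Hs}{\mathbf{H}}
\newcommand{\Sym}{\mathsf{D}}

\title[On square root stability for convex surfaces]{On the failure of square root stability for convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a convex body in $\R^3$. By Pogorelov's theorem, $K$ is determined by the intrinsic metric of its boundary. The Cohn-Vossen problem asks how much $K$ can change when this metric changes by $\e$. A low pyramid erected on a face shows that the change can be of order $\sqrt\e$. We prove that this is not the worst case: every non-empty open set of convex bodies contains pairs whose boundaries are $\e$-isometric, but which are at distance at least $c\sqrt\e\,(\log 1/\e)^{1/4}$ from being congruent. Volkov's stability inequality is therefore false with exponent $1/2$.

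The same holds in hyperbolic and spherical geometry. We also show that the exponent $1/2$ fails at a Baire generic convex body, and that it fails in the Cohn-Vossen problem for compact Fuchsian manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A \emph{convex body} in the simply connected $3$-dimensional space form of curvature $\kappa\in\{-1,0,1\}$ is a compact convex set with non-empty interior. When $\kappa=1$ we also require its diameter to be less than $\pi/2$. We write $\mathcal K_\kappa$ for the space of convex bodies with the Hausdorff distance $d_H$. The boundary of a body $K$ carries two distances: the ambient distance $d$ and the induced path metric $d_{\partial K}$.

\begin{definition}
The \emph{intrinsic} and \emph{extrinsic distortions} of a homeomorphism $f:\partial K\to\partial K'$ are
\begin{align*}
\disi(f)&:=\sup_{A,A'\in\partial K}\big|d_{\partial K'}(f(A),f(A'))-d_{\partial K}(A,A')\big|,\\
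\dise(f)&:=\sup_{A,A'\in\partial K}\big|d(f(A),f(A'))-d(A,A')\big|.
\end{align*}
The \emph{congruence distance} is $\Delta(K,K'):=\min_g d_H(K,gK')$, where $g$ ranges over ambient isometries.
\end{definition}

Pogorelov's rigidity theorem \cite{Pog} says that, in $\R^3$, if $\disi(f)=0$ then $f$ extends to an ambient isometry. The \emph{Cohn-Vossen problem} (see \cite{CV,Vol} and \cite[Section 1.1]{Pro}) asks for a quantitative form of this, that is, for a function $\mu$ tending to $0$ at $0$ such that
\begin{equation}\label{eq:CV}
\disi(f)\le\e\quad\Longrightarrow\quad\dise(f)\le C\mu(\e),
\end{equation}
where $C$ depends only on coarse data such as the diameter. With $\mu(\e)=\e^\alpha$, this is \emph{Volkov's inequality} with exponent $\alpha$.

Erecting a pyramid of height $t$ on a face of a polytope changes intrinsic distances by $O(t^2)$, so no exponent greater than $1/2$ is possible. This leaves the question of whether the inequality holds with $\alpha=1/2$. Our main result answers it in the negative.

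\begin{theorem}\label{thm:main}
Let $\mathcal U$ be a non-empty open subset of $\mathcal K_\kappa$. There exists $c>0$ such that, for all sufficiently small $\e>0$, there are bodies $K_-,K_+\in\mathcal U$ and a homeomorphism $f:\partial K_-\to\partial K_+$ with $\disi(f)\le\e$ and
\[
\min\big\{\dise(f),\,\Delta(K_-,K_+)\big\}\ \ge\ c\,\sqrt\e\,\Big(\log\frac1\e\Big)^{1/4}.
\]
\end{theorem}

\noindent The proof is completed in Section \ref{ss:proof}. It follows that any $\mu$ for which \eqref{eq:CV} holds is at least a constant multiple of $\sqrt\e(\log1/\e)^{1/4}$ near $0$. This remains so if one only considers bodies in an arbitrarily small neighbourhood of a round ball.

The theorem can be restated in terms of the Gromov--Hausdorff distance $d_{GH}$ between boundaries. The exponent $1/2$ then fails even when one of the two bodies is held fixed.

\begin{corollary}\label{cor:generic}
Consider the inequality
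\begin{equation}\label{eq:GH}
\Delta(K,K')\le C\,d_{GH}(\partial K,\partial K')^{1/2}.
\end{equation}
\begin{enumerate}
\item If $\mathcal D$ is dense in a non-empty open subset of $\mathcal K_0$, then there is no $C$ for which \eqref{eq:GH} holds for all $K,K'\in\mathcal D$.
\item For every $K$ in a residual subset of $\mathcal K_0$, there is no $C$ for which \eqref{eq:GH} holds for all $K'$ near $K$.
\end{enumerate}
\end{corollary}

\noindent The first item applies, for instance, to polytopes and to bodies with smooth, positively curved boundary.

Prosanov \cite[Section 1.4]{Pro} has posed the Cohn-Vossen problem for \emph{compact Fuchsian manifolds}. These are hyperbolic manifolds $S\times[0,1]$, where $S$ is a closed oriented surface of genus at least $2$, whose lower boundary is totally geodesic and whose upper boundary is convex. In Section \ref{s:fuchsian} we obtain the same obstruction for them.

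\begin{corollary}\label{cor:fuchsian}
For every such $S$ there exists $c>0$ with the following property. For all sufficiently small $\e>0$ there are compact Fuchsian manifolds $M_-,M_+$, converging to one fixed such manifold as $\e\to0$, and a homeomorphism $f$ between their upper boundaries with $\disi(f)\le\e$, such that every homeomorphism $M_-\to M_+$ extending $f$ changes some distance by at least $c\sqrt\e(\log1/\e)^{1/4}$.
\end{corollary}

\begin{remark}
All of these results are lower bounds. We prove no upper bound, and in particular we do not determine whether the power $1/4$ of the logarithm is optimal.
\end{remark}

\subsection{Context and related work}
Alexandrov showed that every metric of non-negative curvature on the sphere is realized by a possibly degenerate convex surface, and Pogorelov showed that the realization is unique (see \cite{Pog}). Volkov \cite{Vol} stated \eqref{eq:CV} in $\R^3$ with $\mu(\e)=\e^{1/24}$. His theorem is surveyed in \cite[Section 5.2]{BS}, and Belegradek \cite{Bel} uses it to study the Gromov--Hausdorff space of non-negatively curved spheres. Prosanov \cite{Pro} adapted Volkov's method to prove the rigidity of compact Fuchsian manifolds. He also reports being unable to reconstruct some steps of \cite{Vol}. None of these rigidity or stability results is used below.

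In the opposite direction, we know of no earlier example in which the displacement exceeds a constant multiple of $\sqrt\e$ for bodies of bounded diameter.

\subsection{Techniques}
We replace a face of a convex body by one of two shallow graphs $z=-tF_\pm(x,y)$, with $F_\pm$ convex. The two bodies then differ by about $t\max|F_+-F_-|$. To leading order, their boundary distances differ by $t^2$ times the line integrals of $dF_+^2-dF_-^2$, and this tensor may be modified by any symmetrized gradient. The infinitesimal Pogorelov transform \cite{Pog} (see also \cite{Sch}) shows that the resulting planar problem is the same in all three geometries.

For each large $N$, we solve the planar problem with $\max|F_+-F_-|$ of order $N$ and with line integrals $O(N)$. The ratio of squared displacement to intrinsic error is then at least of order $N$. The mean of $F_+$ and $F_-$ is the convex function
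\[
-\log x+\tfrac12N^2y^2+a\cos(Ny-\log x),
\]
which describes a rounded edge carrying a corrugation. An oscillation of bounded amplitude in $F_+-F_-$ resonates with this corrugation and cancels the mean change of curvature caused by a much larger, slowly varying displacement. The construction occupies about $N^2$ dyadic scales in $x$, and about $\log(1/\e)$ such scales are available.

The use of corrugations to alter a metric on average goes back to Nash and Kuiper \cite{Nash,Kui}, and was developed for shallow graphs by Lewicka--Pakzad \cite{LP}. Those constructions give up convexity, which we must preserve.

\section{Preliminaries}

\subsection{Symmetric tensors in the plane}
For a $1$-form $\omega$ and a symmetric $2$-tensor $E$ on the $(x,y)$-plane, set
\[
(\Sym\omega)_{ij}:=\partial_i\omega_j+\partial_j\omega_i,\qquad
\cc E:=\partial_y^2E_{11}-2\partial_x\partial_yE_{12}+\partial_x^2E_{22}.
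\]
Expanding the derivatives gives the classical identity (compare \cite{LP})
\begin{equation}\label{eq:MA}
\cc(dF^2)=-2\det D^2F,
\end{equation}
where $dF^2=dF\otimes dF$. We need Saint-Venant's compatibility theorem with control of supports.

\begin{lemma}\label{lem:SV}
Let $E$ be smooth and supported in a compact rectangle $R$ with sides parallel to the axes. If $\cc E=0$, then the $1$-form with components
\[
\omega_1:=\frac12\int_{-\infty}^xE_{11}\,dx,\qquad\omega_2:=\frac12\int_{-\infty}^yE_{22}\,dy
\]
is supported in $R$ and satisfies $\Sym\omega=E$.
\end{lemma}

\begin{proof}
Integrating the hypothesis in $x$ shows that $\int_\R E_{11}\,dx$ is an affine function of $y$. It has compact support, so it vanishes. Thus $\omega_1$ is supported in $R$, and likewise $\omega_2$. The diagonal entries of $\Sym\omega-E$ vanish. Its off-diagonal entry has compact support and is annihilated by $\partial_x\partial_y$, so it vanishes too.
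\end{proof}

\subsection{The projective model}
We use the chart $\{X\in\R^3:1+\kappa|X|^2>0\}$ with the metric
\begin{equation}\label{eq:model}
\frac{|dX|^2}{1+\kappa|X|^2}-\frac{\kappa\,(X\cdot dX)^2}{(1+\kappa|X|^2)^2}.
\end{equation}
For $\kappa=1$ it covers an open hemisphere. Geodesics are straight lines, so convexity has its affine meaning, and isometries are projective maps. Write $X=(p,z)$ with $p=(x,y)$, and set
\[
\lambda:=1+\kappa|p|^2,\qquad\vartheta:=x\,dx+y\,dy,
\]
so that $d\lambda=2\kappa\vartheta$. Let $h$ be the metric induced on the plane $\{z=0\}$. Its Levi-Civita connection is related to the flat connection by
\begin{equation}\label{eq:connection}
\nabla^h_UV=\nabla_UV-\frac\kappa\lambda\big(\vartheta(U)V+\vartheta(V)U\big).
\end{equation}
The first item of the next lemma is the infinitesimal Pogorelov transform.

\begin{lemma}\label{lem:Pog}
\begin{enumerate}
\item If $W$ is the vector field $h$-dual to $\omega/\lambda$, then its Lie derivative satisfies $L_Wh=\lambda^{-1}\Sym\omega$.
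\item If $\gamma$ is an $h$-geodesic parametrizing a segment $I$ with Euclidean unit direction $e$, then $u:=\gamma'/\lambda$ is constant, and for every symmetric tensor $E$,
\[
\int\lambda^{-1}E(\gamma',\gamma')\,d\tau=|u|\int_IE(e,e)\,d\ell,
\]
where $d\ell$ is Euclidean arc length.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:connection},
\[
\big(\nabla^h_U(\omega/\lambda)\big)(V)=\frac1\lambda(\nabla_U\omega)(V)+\frac\kappa{\lambda^2}\big(\vartheta(V)\omega(U)-\vartheta(U)\omega(V)\big),
\]
and symmetrizing gives (1). The geodesic equation reads $\gamma''=(\log\lambda\circ\gamma)'\gamma'$, so $u$ is constant. Since $\gamma'=\lambda|u|e$ and $d\ell=\lambda|u|\,d\tau$, (2) follows.
\end{proof}

Let $G_t[F]$ be the metric induced on the graph $z=-tF(p)$, written in the coordinate $p$. It is even in $t$. By \eqref{eq:model}, the coefficient of $t^2$ in its Taylor expansion is
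\[
\frac{dF^2}\lambda-\frac{\kappa F^2|dp|^2}{\lambda^2}-\frac{2\kappa F\,dF\cdot\vartheta}{\lambda^2}+\frac{2\kappa^2F^2\vartheta^2}{\lambda^3},
\]
where the dot is the symmetric product. Hence
\begin{equation}\label{eq:graph}
G_t[F]=h+\frac{t^2}\lambda\bigg(dF^2-\Sym\Big(\frac{\kappa F^2\vartheta}{2\lambda}\Big)\bigg)+O(t^4).
\end{equation}

\section{Corrugated convex functions}\label{s:planar}

This section solves the planar problem. Fix $\varrho\in(0,1)$ and, for every positive integer $N$, let
\[
R_N:=\big[e^{-2N^2},e^{-N^2}\big]\times[-\varrho,\varrho].
\]
The letters $c$ and $C$ denote positive constants independent of $N$. We call a family of smooth functions or tensors depending on $N$ \emph{tame} if, for every $j$ and every compact set, its $C^j$ norm on that set is at most $\exp(CN^2)$ for some $C$.

\begin{theorem}\label{thm:planar}
For all large $N$ there exist tame functions $F_-,F_+,\Xi:\R^2\to\R$ such that:
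\begin{enumerate}
\item $F_-$ and $F_+$ are convex, and $F_+-F_-$ and $\Xi$ are supported in $R_N$;
\item $\max|F_+-F_-|\ge cN$;
\item $\det D^2F_+-\det D^2F_-=\partial_x^2\Xi$;
\item for every segment $I$ with unit direction $e=(e_1,e_2)$,
\[
\bigg|\int_I\Xi\,e_2^2\,d\ell\bigg|\le CN.
\]
\end{enumerate}
\end{theorem}

We will take $F_\pm=m\pm\zeta$, and we construct $m$ and $\zeta$ in turn.

\subsection{The mean function}
On the half-plane $\{x>0\}$ we use the variables
\[
s:=-\log x,\qquad Y:=Ny,\qquad\theta:=s+Y.
\]
The Hessian of a function $u$ in the frame $(x\partial_x,N^{-1}\partial_y)$ is
\[
\Hs u:=\begin{pmatrix}u_{ss}+u_s&-u_{sY}\\-u_{sY}&u_{YY}\end{pmatrix}.
\]
In particular,
\begin{equation}\label{eq:frame}
\partial_x^2=x^{-2}(\partial_s^2+\partial_s),\qquad\det D^2u=N^2x^{-2}\det\Hs u.
\end{equation}

Fix a smooth function $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix also a smooth convex function $\psi:\R\to\R$ which is affine on $(-\infty,0]$ and equal to $-\log$ on $[1,\infty)$. With $x_0:=\exp(-2N^2-2)$, define
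\[
m:=\psi(x/x_0)-\log x_0+\tfrac12N^2y^2+a\,\eta(s-2N^2)\cos\theta.
\]
The last term vanishes for $0<x\le2x_0$ and is extended by zero to $x\le0$. Thus $m$ is tame, and it is convex on $\{x<2x_0\}$. On $\{x>x_0\}$ the first three terms add up to $s+Y^2/2$, so $\Hs m=\mathrm{Id}+O(a)$ there, uniformly in $N$. We fix $a>0$ so small that
\begin{equation}\label{eq:convex}
\Hs m\ge\tfrac12\,\mathrm{Id}\quad\text{on }\{x>x_0\}.
\end{equation}

On $R_N$ we have $m=s+Y^2/2+a\cos\theta$, and so
\[
\Hs m=\begin{pmatrix}1-a\cos\theta-a\sin\theta&a\cos\theta\\a\cos\theta&1-a\cos\theta\end{pmatrix}.
\]
For $\zeta$ supported in $R_N$ it follows that
\begin{equation}\label{eq:linear}
\det\Hs(m+\zeta)-\det\Hs(m-\zeta)=2\mathcal L\zeta,
\end{equation}
where
\[
\mathcal L:=P-a\cos\theta\,(P-2\partial_s\partial_Y)-a\sin\theta\,\partial_Y^2,\qquad P:=\partial_s^2+\partial_s+\partial_Y^2.
\]

\subsection{The resonant perturbation}
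Let $T:=\partial_Y+\partial_s\partial_Y-\frac12P$.

\begin{lemma}\label{lem:modes}
For all smooth functions $Z$ and $b$ of $(s,Y)$,
\begin{align*}
\mathcal L(Z+b\cos\theta)={}&PZ+a\,Tb\\
&+\big(Pb-2b-aPZ+2aZ_{sY}\big)\cos\theta-\big(b+2b_s+2b_Y+aZ_{YY}\big)\sin\theta\\
&-a\big(\tfrac12Pb-b_{sY}+b_Y\big)\cos2\theta+a\big(b-\tfrac12b_{YY}\big)\sin2\theta.
\end{align*}
\end{lemma}

\begin{proof}
The product rule gives
\begin{align*}
P(b\cos\theta)&=(Pb-2b)\cos\theta-(b+2b_s+2b_Y)\sin\theta,\\
(P-2\partial_s\partial_Y)(b\cos\theta)&=(Pb-2b_{sY})\cos\theta-b\sin\theta,\\
\partial_Y^2(b\cos\theta)&=(b_{YY}-b)\cos\theta-2b_Y\sin\theta.
\end{align*}
Substitute these into the definition of $\mathcal L$ and use the double angle formulas.
\end{proof}

The operators $P$ and $T$ have constant coefficients, so they commute. For any function $\varphi$, the choice $Z=aT\varphi$, $b=-P\varphi$ therefore makes the non-oscillating term $PZ+aTb$ vanish identically. We set
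\begin{equation}\label{eq:zeta}
\zeta:=a\,T\varphi-(P\varphi)\cos\theta.
\end{equation}

Give the monomial $\partial_s^j\partial_Y^l$ the \emph{weight} $2j+l$. We say that a constant coefficient operator has weight at least $w$ if all its monomials do. Both $P$ and $T-\partial_Y$ have weight at least $2$. By Lemma \ref{lem:modes},
\begin{equation}\label{eq:Q}
\mathcal L\zeta=\sum_{k\in\{\pm1,\pm2\}}e^{ik\theta}Q_k\varphi,
\end{equation}
where the $Q_k$ are constant coefficient operators of weight at least $2$, independent of $N$, with $Q_{-k}=\overline{Q_k}$.

We next choose $\varphi$ so that \eqref{eq:Q} can be integrated twice in $x$ without enlarging its support. The operators $D_k:=(\partial_s+ik)(\partial_s+1+ik)$ satisfy
\begin{equation}\label{eq:Dk}
(\partial_s^2+\partial_s)(e^{ik\theta}u)=e^{ik\theta}D_ku.
\end{equation}
Their product $D_1D_{-1}D_2D_{-2}$ is a real operator with constant term $40$. Fix a non-zero real function $\chi(\sigma,y)$ in $C_c^\infty\big((1,2)\times(-\varrho,\varrho)\big)$. For a constant $\beta>0$, define
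\[
\varphi_0:=\beta N^2\chi\Big(\frac s{N^2},\frac YN\Big),\qquad\varphi:=D_1D_{-1}D_2D_{-2}\,\varphi_0.
\]
With $j$ and $k$ ranging over $\{\pm1,\pm2\}$, let
\begin{equation}\label{eq:Xi}
\Xi:=2N^2\sum_ke^{ik\theta}A_k,\qquad A_k:=Q_k\Big(\prod_{j\ne k}D_j\Big)\varphi_0.
\end{equation}
The functions $\zeta$ and $\Xi$ are real, tame, and supported in the interior of $R_N$.

\begin{lemma}\label{lem:sizes}
With implied constants independent of $N$ and $\beta$,
\[
\zeta=40a\beta N\,\chi_y(s/N^2,y)+O(\beta),\qquad\Hs\zeta=O(\beta).
\]
Moreover each $A_k$, viewed as a function of $(\sigma,y)=(s/N^2,y)$, has $C^1$ norm $O(\beta)$.
\end{lemma}

\begin{proof}
A monomial of weight $w$ sends $\varphi_0$ to $\beta N^{2-w}$ times a fixed derivative of $\chi$, evaluated at $(\sigma,y)$. An operator of weight at least $2$ therefore sends $\varphi_0$ to a function whose $C^1$ norm in $(\sigma,y)$ is $O(\beta)$. This covers $A_k$, the function $T\varphi-40\,\partial_Y\varphi_0$, and $P\varphi$ together with its derivatives in $(s,Y)$. It also covers the entries of $\Hs(T\varphi)$, because each entry of $\Hs$ has weight at least $2$. The lemma now follows from \eqref{eq:zeta}.
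\end{proof}

\subsection{Line integrals}
The function $\Xi$ is only $O(N^2)$ pointwise. Its oscillation gains a factor of $N$ along every line, including those which cross all scales in $x$.

\begin{lemma}\label{lem:lines}
Let $I$ be a segment in $R_N$, parametrized by the coordinate $y$ over an interval $J$. For $k\in\{\pm1,\pm2\}$,
\[
\bigg|\int_Je^{ik\theta}A_k\,dy\bigg|\le\frac CN,
\]
where $C$ does not depend on $I$.
\end{lemma}

\begin{proof}
We first show that the integral of $e^{ik\theta}$ over any subinterval of $J$ is $O(1/N)$. If $x$ is constant on $I$, then $\theta'=N$ and this is clear. Otherwise $x$ is a multiple of $y-y_0$ for some $y_0\notin J$, and
\[
\theta'=N-\frac1{y-y_0}.
\]
The part of $J$ where $|y-y_0|<2/N$ has length at most $2/N$. The rest of $J$ is an interval on which $\theta'$ is monotone and at least $N/2$. There, one integration by parts bounds the integral by $C/N$; this is van der Corput's lemma.

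Along $I$, both $\sigma$ and $y$ are monotone, with values in $[1,2]$ and $[-\varrho,\varrho]$ respectively. By Lemma \ref{lem:sizes}, the supremum and the total variation of $A_k$ along $I$ are bounded independently of $N$ and $I$. Integrating by parts against a primitive of $e^{ik\theta}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
By Lemma \ref{lem:sizes}, we may fix $\beta>0$ such that $\Hs\zeta$ has operator norm at most $1/4$ for all $N$. By \eqref{eq:convex}, the functions $F_\pm:=m\pm\zeta$ are convex, which gives (1). Since $\chi$ is non-zero and compactly supported, $\chi_y$ does not vanish identically, and Lemma \ref{lem:sizes} gives (2) for large $N$. By \eqref{eq:frame}, \eqref{eq:Dk}, \eqref{eq:Q} and \eqref{eq:linear},
\[
\partial_x^2\Xi=2N^2x^{-2}\sum_ke^{ik\theta}Q_k\varphi=2N^2x^{-2}\mathcal L\zeta=\det D^2F_+-\det D^2F_-,
\]
which is (3). Item (4) is trivial if $e_2=0$. Otherwise $e_2^2\,d\ell=|e_2|\,dy$, and it follows from \eqref{eq:Xi} and Lemma \ref{lem:lines} applied to $I\cap R_N$.
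\end{proof}

\section{Instability}\label{s:bodies}

We now insert the graphs of $F_\pm$ into a convex body and estimate the resulting changes of intrinsic and extrinsic distances.

\subsection{The two bodies}
Let $B$ be a convex body in the projective chart with the origin in its interior, and let $B_0:=B\cap\{z\le0\}$. Choose $\varrho$ so small that the Euclidean ball $\{|X|\le20\varrho\}$ lies in the interior of $B$, and that on this ball lengths for \eqref{eq:model} differ from Euclidean lengths by a factor between $9/10$ and $11/10$. Let $F_\pm$ and $\Xi$ be given by Theorem \ref{thm:planar}.

Throughout, $N$ is large and
\begin{equation}\label{eq:t}
0<t\le\exp(-C_0N^2).
\end{equation}
We write $O_*(t^j)$ for $t^j$ times a quantity which is tame, uniformly in $t$. Only finitely many tame bounds will be used, and they persist when $C_0$ is increased. We fix $C_0$ so large that each of them, multiplied by $t$, tends to $0$ as $N\to\infty$.

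Define
\[
K_\pm:=B\cap\{z\le-tF_\pm(p)\}.
\]
These are convex bodies, and they converge to $B_0$ as $N\to\infty$. The boundary $\partial K_\pm$ contains the graph of $-tF_\pm$ over the disc $\mathbb D:=\{|p|\le10\varrho\}$, and the two boundaries coincide outside the graphs over $R_N$.

\begin{lemma}\label{lem:metrics}
There is a diffeomorphism $\Phi=\mathrm{id}+O_*(t^2)$ of the plane, equal to the identity outside $R_N$, such that the metrics $g_-:=G_t[F_-]$ and $g_+:=\Phi^*G_t[F_+]$ on $\mathbb D$ satisfy
\[
g_\pm=h+O_*(t^2),\qquad g_+-g_-=-2t^2\lambda^{-1}\Xi\,dy^2+O_*(t^4).
\]
\end{lemma}

\begin{proof}
The tensor $dF_+^2-dF_-^2+2\Xi\,dy^2$ is tame and supported in $R_N$. By \eqref{eq:MA} and Theorem \ref{thm:planar}(3), it is annihilated by $\cc$. By Lemma \ref{lem:SV}, it equals $\Sym\omega$ for a tame $1$-form $\omega$ supported in $R_N$. Let $W$ be the vector field $h$-dual to
\[
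\frac1\lambda\Big(\omega-\frac{\kappa(F_+^2-F_-^2)\vartheta}{2\lambda}\Big).
\]
It is also tame and supported in $R_N$. Since $F_\pm$ are tame, the remainder in \eqref{eq:graph} is $O_*(t^4)$. Hence, by Lemma \ref{lem:Pog}(1),
\[
G_t[F_+]-G_t[F_-]=t^2\big(L_Wh-2\lambda^{-1}\Xi\,dy^2\big)+O_*(t^4).
\]
The map $\Phi(p):=p-t^2W(p)$ is uniformly $C^1$-close to the identity, so it is a diffeomorphism. By Taylor's formula, $\Phi^*G_t[F_+]=G_t[F_+]-t^2L_Wh+O_*(t^4)$, and the lemma follows.
\end{proof}

Note that $\Phi$ maps $R_N$ onto itself. We define the homeomorphism $f:\partial K_-\to\partial K_+$ on the graph over $R_N$ by
\[
f\big(p,-tF_-(p)\big):=\big(\Phi(p),-tF_+(\Phi(p))\big),
\]
and as the identity elsewhere.

\subsection{Intrinsic distances}

\begin{lemma}\label{lem:intrinsic}
There exists $C_1\ge1$ such that $\disi(f)\le C_1t^2N$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest path on $\partial K_-$. If it misses the graph over $R_N$, then $f\circ\gamma=\gamma$. Otherwise, let $\gamma_0$ be the subarc between its first and last points in that graph. The map $f$ fixes the rest of $\gamma$.

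For large $N$, the rectangle $R_N$ lies in $\{|p|\le11\varrho/10\}$. Comparing with the lift of a segment, we see that $\gamma_0$ has length $L\le3\varrho$. It therefore stays in the graph over the interior of $\mathbb D$, and in the coordinate $p$ it is a geodesic of $g_-$. Parametrize it by arc length, and let $\bar\gamma:[0,L]\to\mathbb D$ be the $h$-geodesic with the same initial point and velocity. The Christoffel symbols of $h$ do not depend on $N$, and those of $g_-$ differ from them by $O_*(t^2)$. By Gronwall's lemma, $\|\gamma_0-\bar\gamma\|_{C^1}=O_*(t^2)$.

Using $\sqrt{1+v}\le1+v/2$, Lemma \ref{lem:metrics}, and the tameness of $\Xi$, we obtain
\begin{align*}
\operatorname{Length}_{g_+}(\gamma_0)-L&\le\frac12\int_0^L(g_+-g_-)(\gamma_0',\gamma_0')\,d\tau\\
&=-t^2\int_0^L\lambda^{-1}(\Xi\,dy^2)(\bar\gamma',\bar\gamma')\,d\tau+O_*(t^4).
\end{align*}
By Lemma \ref{lem:Pog}(2) and Theorem \ref{thm:planar}(4), the last integral is $O(N)$. By \eqref{eq:t}, the remainder is at most $t^2$. Thus $f$ increases no distance by more than $C_1t^2N$. The conclusions of Lemma \ref{lem:metrics} are symmetric in $g_-$ and $g_+$ up to the sign of $\Xi$, so the same argument applies to $f^{-1}$.
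\end{proof}

\subsection{Extrinsic distances}
Choose $p_*\in R_N$ at which $|F_+-F_-|$ is largest, and let
\[
X_\pm:=\big(p_*,-tF_\pm(p_*)\big)\in\partial K_\pm.
\]
By Theorem \ref{thm:planar}(2) and Lemma \ref{lem:metrics},
\begin{equation}\label{eq:gap}
|X_+-X_-|\ge ctN,\qquad|f(X_-)-X_+|=O_*(t^2).
\end{equation}

\begin{lemma}\label{lem:extrinsic}
Both $\dise(f)$ and $d_H(K_-,K_+)$ are at least $ctN$, for some $c>0$.
\end{lemma}

\begin{proof}
Let $X_0$ be the lowest point of $B$ on the vertical line through $p_*$. It lies on both boundaries and is fixed by $f$. The points $X_\pm$ lie on one geodesic ray from $X_0$, so
\[
|d(X_0,X_+)-d(X_0,X_-)|=d(X_+,X_-).
\]
The first bound follows from \eqref{eq:gap} and \eqref{eq:t}.

For the second, suppose for instance that $X_+$ is above $X_-$. The tangent plane of $\partial K_-$ at $X_-$ has slope $O_*(t)$, which is at most $1$, and $K_-$ lies below it. The Euclidean distance from $X_+$ to $K_-$ is thus at least $|X_+-X_-|/\sqrt2$.
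\end{proof}

It remains to check that no isometry brings the two bodies much closer together. We say that a polytope is in \emph{general position} if it has at least seven vertices, no four of them are coplanar, and their mutual distances are all distinct. Such polytopes are dense in $\mathcal K_\kappa$, and they have no non-trivial symmetries.

\begin{lemma}\label{lem:congruence}
If $B_0$ is a polytope in general position, then $d_H(K_-,K_+)\le C\Delta(K_-,K_+)$ for all large $N$.
\end{lemma}

\begin{proof}
Let $g$ be an isometry with $d_H(K_-,gK_+)=\Delta:=\Delta(K_-,K_+)$. As $N\to\infty$, these isometries stay in a compact set and every limit point preserves $B_0$. Hence $g\to\mathrm{id}$.

The face of $B_0$ in $\{z=0\}$ is a triangle, so $B_0$ has four non-coplanar vertices $v_1,\dots,v_4$ in $\{z<0\}$. In a fixed neighbourhood of each $v_j$, both $K_\pm$ coincide with $B_0$. Let $n$ be a fixed vector in the interior of the Euclidean normal cone of $B_0$ at $v_j$. The function $X\mapsto n\cdot X$ attains its maximum over $K_-$ at $v_j$. Since $g$ is a projective map close to the identity, it attains its maximum over $gK_+$ at $gv_j$. Thus $|n\cdot(gv_j-v_j)|\le C\Delta$. Using three independent vectors $n$ gives $|gv_j-v_j|\le C\Delta$.

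A Killing field vanishing at $v_1,\dots,v_4$ is zero, so the map $g\mapsto(gv_1,\dots,gv_4)$ is an immersion at the identity. It follows that $g$ moves every point of $B$ by at most $C\Delta$. Hence $d_H(K_+,gK_+)\le C\Delta$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Proofs of the main results}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a polytope $B_0\in\mathcal U$ in general position. Centre the projective chart at an interior point of one of its faces, so that this face lies in $\{z=0\}$ and $B_0$ lies in $\{z\le0\}$. Let $B$ be the convex hull of $B_0$ and the point $(0,0,z_0)$, with $z_0>0$ so small that $B\cap\{z\le0\}=B_0$. Given a small $\e>0$, set
\begin{equation}\label{eq:parameters}
N:=\bigg\lfloor\Big(\frac{\log(1/\e)}{2C_0}\Big)^{1/2}\bigg\rfloor,\qquad t:=\Big(\frac\e{C_1N}\Big)^{1/2}.
\end{equation}
Then $t\le\sqrt\e\le\exp(-C_0N^2)$, so \eqref{eq:t} holds. For small $\e$, the integer $N$ is large and $K_\pm\in\mathcal U$. By Lemma \ref{lem:intrinsic}, $\disi(f)\le\e$. By Lemmas \ref{lem:extrinsic} and \ref{lem:congruence}, both $\dise(f)$ and $\Delta(K_-,K_+)$ are at least a constant multiple of
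\[
tN=\Big(\frac{\e N}{C_1}\Big)^{1/2}\ge c\sqrt\e\,\Big(\log\frac1\e\Big)^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
If convex bodies in $\R^3$ converge to a convex body in the Hausdorff distance, then their boundaries, with the path metrics, converge in the Gromov--Hausdorff distance \cite[Lemma 10.2.7]{BBI}. For every positive integer $n$, the set
\[
\mathcal P_n:=\Big\{(K,K')\ :\ d_H(K,K')<\tfrac1n,\quad\Delta(K,K')>n\,d_{GH}(\partial K,\partial K')^{1/2}\Big\}
\]
is therefore open in $\mathcal K_0\times\mathcal K_0$. Since $d_{GH}(\partial K_-,\partial K_+)\le\disi(f)$, Theorem \ref{thm:main} shows that $\mathcal P_n$ meets $\mathcal U\times\mathcal U$ for every non-empty open set $\mathcal U$. It thus meets $\mathcal D\times\mathcal D$, which proves (1). The projection of $\mathcal P_n$ to the first factor is open and dense, and (2) holds on the intersection of these projections.
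\end{proof}

\section{An application to Fuchsian manifolds}\label{s:fuchsian}

The construction of Section \ref{s:bodies} alters $B$ only above and near the cutting plane, so it can also be carried out in a manifold.

\begin{proof}[Proof of Corollary \ref{cor:fuchsian}]
Let $g_S$ be a hyperbolic metric on $S$, and let $M:=S\times[0,1]$ with the metric $dr^2+\cosh^2(r)\,g_S$. Its upper boundary is strictly convex. Let $q$ be a point of this boundary, and let $B$ be a small closed ball of $M$ about $q$, identified with a convex body in $\mathbb H^3$. Choose the projective chart so that the $z$-axis is the outward normal line through $q$, with the origin slightly below $q$. If the origin is close enough to $q$, then by strict convexity the cap $B\cap\{z\ge0\}$ is disjoint from the closure of $M\setminus B$. At the origin $\partial_zr=1$, so we may choose $\varrho$ such that, in addition, $\partial_zr\ge1/2$ on $\{|X|\le20\varrho\}$.

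For large $N$, replacing $B$ by $K_\pm$ gives compact Fuchsian manifolds $M_\pm\subset M$. They converge to the manifold obtained by cutting the cap off $M$. Extend $f$ by the identity to their upper boundaries. The proof of Lemma \ref{lem:intrinsic} uses only the graph over $\mathbb D$ and the fact that $f$ is the identity elsewhere, so again $\disi(f)\le C_1t^2N$.

By convexity, the distance to the lower boundary in $M_\pm$ is the restriction of $r$. A homeomorphism extending $f$ maps the lower boundary onto itself, so it changes some distance by at least $|r(f(X_-))-r(X_-)|$. By \eqref{eq:gap} and the bound on $\partial_zr$, this is at least $ctN$. The result follows on choosing $N$ and $t$ as in \eqref{eq:parameters}.
\end{proof}

\end{document}
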